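\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\T{\mathcal T}
\def\K{\mathcal K}
\def\G{\mathcal G}
\def\Ct{\mathcal C_t}

\begin{document}

\title{On the transformations which preserve generalized gamma convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized gamma convolutions (GGC) are stable under sums, products and powers of order $q\geq1$. We determine how far these properties extend. The maps $x\mapsto xw(x)^\tau$, $\tau>0$, all preserve the class if and only if $1/w$ is non-increasing and hyperbolically completely monotone. A diffusion preserves it if and only if its volatility is linear and its drift is $b_0+x\varphi(x)$, with $\varphi'$ a Stieltjes function. Among the operations smoothly conjugate to addition, only $x+y+\gamma xy$ preserves it. A short proof of Bondesson's power conjecture is included.
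\end{abstract}

\maketitle

{\bf R\'esum\'e.} Nous d\'eterminons les familles d'applications $x\mapsto xw(x)^\tau$, les diffusions, les multiplicateurs et les op\'erations conjugu\'ees \`a l'addition qui laissent stable la classe des convolutions gamma g\'en\'eralis\'ees. Nous obtenons au passage une preuve courte de la conjecture de Bondesson sur les puissances.

\section{Introduction}

O. Thorin \cite{thor} proved that the lognormal law is infinitely divisible by showing that it is a generalized gamma convolution (GGC), that is, a weak limit of sums of independent gamma variables. This class is useful because it survives nonlinear operations. L. Bondesson \cite{bond2} proved that independent products of GGC variables are GGC. P. Bosch and Th. Simon \cite{BS} deduced that positive $\alpha$-stable densities are hyperbolically completely monotone (HCM) for $\alpha\leq1/2$. S. Fourati \cite{Fou} obtained the same result from another closure property, and showed with the stable laws that negative powers do not preserve the class.

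Bondesson conjectured in \cite{bond2} that the powers $q\geq1$ do preserve it. Proofs were recently proposed by T. Sj\"odin \cite{Sj} and by M. Wang and S. Yin \cite{WY}. Sj\"odin suggests \cite[Remark 3]{Sj} that the result should hold for some larger class of convex functions. All these closure theorems give sufficient conditions, and we know of no converse to any of them.

In the present paper we give necessary and sufficient conditions. The main one is that $Xw(X)^\tau$ is GGC for every positive GGC variable $X$ and every $\tau>0$ if and only if $1/w$ is a non-increasing HCM function. The case $w(x)=x$ is the power conjecture. We then find all the diffusions, deterministic flows included, which preserve the class. They are
$$dX_\tau=\big(b_0+X_\tau\varphi(X_\tau)\big)d\tau+\lambda X_\tau\,dB_\tau,$$
where $\varphi'$ is a Stieltjes function. We also prove a converse of the product theorem: up to an affine change of variable, addition and multiplication are the only operations smoothly conjugate to addition which preserve the class. The same argument shows that $X^Y$ need not be GGC. These results concern transformations that can be taken close to the identity. We do not characterize the individual maps which preserve the class.

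For the sufficiency we follow the plan of Wang and Yin. They differentiate along the evolution, represent the tilted law by a random Stieltjes function, run an Euler scheme inside the class, and identify the limit by a transport equation. Their construction of a dynamics on Thorin measures is replaced here by a duality argument in the spirit of Nagumo's theorem \cite{Nag}, which reduces everything to one integration by parts. No result of \cite{Sj} or \cite{WY} is used. For the necessity we test on shifted gamma laws of large shape.

Part 2 contains the preliminaries, and part 3 a general invariance criterion. The main result is proved in part 4. Diffusions are treated in part 5, multipliers and binary operations in part 6.

\section{Preliminaries}

\subsection{Generalized gamma convolutions}

We refer to \cite{bond} and \cite{SSV} for this paragraph. A Stieltjes function has the form $d+\int_{[0,\infty[}(x+p)^{-1}U(dp)$, where $d\geq0$ and $U$ is a positive measure. Let $\T$ be the cone of real functions on $]0,\infty[$ whose derivative is a Stieltjes function. The functions $e^{-\varphi}$, $\varphi\in\T$, are exactly the non-increasing HCM functions, and the reader may take this as a definition.

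If $\varphi\in\T$, then $\varphi$ is concave, $x\varphi'(x)$ is non-decreasing, and $\varphi(x)=O(|\log x|)$ at $0$. The cone $\T$ is closed under pointwise limits. Each of its elements is a locally uniform limit of finite sums
\begin{equation}\label{elem}
A+\sum_i\theta_i\log(1+x/c_i),\qquad A\in\R,\quad \theta_i,c_i>0.
\end{equation}
The non-negative elements of $\T$ form the cone $\T_+$ of the functions
\begin{equation}\label{TB}
\varphi(s)=k+ds+\int_{]0,\infty[}\log(1+s/p)\,U(dp),\qquad k,d\geq0 .
\end{equation}

We write $L_\mu$ for the Laplace transform of $\mu$. A probability $\mu$ on $[0,\infty[$ is GGC if and only if $-\log L_\mu\in\T_+$. We use the following facts.
\begin{enumerate}
\item The class is closed under weak limits, independent sums, dilations, and those translations which keep the support in $[0,\infty[$.
\item It contains the lognormal laws \cite{thor} and is closed under independent products \cite[Theorem 1]{bond2}.
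\item A non-degenerate GGC law is self-decomposable, so it has a density which is continuous in the interior of its support \cite[Theorem 28.4]{Sato}.
\end{enumerate}

\subsection{An auxiliary cone}

For an open interval $I$, let $\K(I)$ be the cone of smooth real functions $W$ on $I$ such that
\begin{equation}\label{K}
W^{(5)}(x)=\kappa+\int_{\R\setminus I}\frac{\rho(dp)}{(x-p)^6},
\end{equation}
where $\kappa\geq0$ and $\rho$ is a positive measure. These functions are real analytic. If $I=]x_0,\infty[$, then $W(x)/x^5\to\kappa/120$ at infinity.

\begin{lemma}\label{cone}\
\begin{enumerate}
\item $\K(I)$ is closed under convergence in the sense of distributions.
\item The representation \eqref{K} is unique, even among real $\kappa$ and signed measures $\rho$ for which the integral converges absolutely.
\item If $W\in\K(I)$ is real analytic on an interval $J\supset I$, then $W\in\K(J)$.
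\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0\in I$. We may write \eqref{K} as the integral of the continuous positive kernel $((x_0-p)/(x-p))^6$ against a finite measure on the compact set $(\R\cup\{\infty\})\setminus I$. Along a convergent sequence these measures are bounded, as one sees by integrating against a non-negative test function. A subsequence converges weakly, which gives (1).

The right side of \eqref{K} is holomorphic off $\R\setminus I$. Its jump across $\R$, as a distribution, is a non-zero multiple of $\rho^{(5)}$. So the difference of two representing measures is a polynomial on $\R$, and in (3) the measure $\rho$ is a polynomial on $J$. These polynomials vanish on $I$, hence identically.
\end{proof}

\section{An invariance criterion}

Let $\G$ be the set of measures $k\mu$, with $0\leq k\leq1$ and $\mu$ a GGC law. Its non-zero elements are those with Laplace transform $e^{-\varphi}$, $\varphi\in\T_+$. Since $\T_+$ is closed, $\G$ is compact for vague convergence on $[0,\infty[$, which is the pointwise convergence of Laplace transforms on $]0,\infty[$.

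A {\it test functional} is a non-zero finite combination $\ell(f)=\sum_jc_jf(s_j)$, with $c_j\in\R$ and $s_j>0$, which is non-negative on $\T_+$. It always acts on the variable $s$. For $p>0$ put
\begin{equation}\label{kk}
K(p)=\ell\big(\log(1+s/p)\big)\geq0,\qquad\text{so that}\qquad \ell\Big(\frac{s}{s+p}\Big)=-pK'(p).
\end{equation}
The derivative $K'$ is a non-zero rational function. Thus $K$ has finitely many zeros, and $K'$ vanishes at each of them. A function
$$S(s)=d+\sum_{i=1}^m\frac{\gamma_i}{s+p_i},\qquad d\geq0,\quad\gamma_i>0,\quad m\geq0,$$
is {\it adapted} to $\ell$ if $d\,\ell(s)=0$ and $p_1<\dots<p_m$ are zeros of $K$.

\begin{proposition}\label{inv}
Let $H(\tau,x,s)$ be continuous on $[0,1]\times[0,\infty[\times]0,\infty[$, with $e^{-sx}H\to0$ as $x\to\infty$, locally uniformly in $(\tau,s)$. Suppose that
$$\ell\big(H(\tau,S(s),s)\big)\geq0$$
for every $\tau$, every test functional $\ell$ and every $S$ adapted to $\ell$. Then each $\mu_0\in\G$ is the origin of a continuous path $(\mu_\tau)_{0\leq\tau\leq1}$ in $\G$ such that
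\begin{equation}\label{fwd}
L_{\mu_\tau}(s)=L_{\mu_0}(s)-\int_0^\tau\!\!\int H(r,x,s)e^{-sx}\mu_r(dx)\,dr,\qquad s>0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $F(\tau,\mu,s)=\int H(\tau,x,s)e^{-sx}\mu(dx)$. This function is continuous on $[0,1]\times\G\times]0,\infty[$. Let $(s_j)$ be a dense sequence of distinct points of $]0,\infty[$, and fix $N$. We claim that for every $(\tau,\mu)$ there are $h\in]0,1/N[$ and $\nu\in\G$ such that
\begin{equation}\label{step}
|L_\nu(s_j)-L_\mu(s_j)+hF(\tau,\mu,s_j)|<h/N,\qquad j\leq N .
\end{equation}

This is clear for $\mu=0$. Otherwise let $L_\mu=e^{-\varphi}$ and $v=F(\tau,\mu,\cdot)/L_\mu$. Suppose that a test functional satisfies $\ell(\varphi)=0$. It then vanishes on each term of \eqref{TB}. Hence $d\,\ell(s)=0$, and $U=\sum\theta_i\delta_{p_i}$ is carried by the finitely many zeros of $K$. Let $\gamma_i$ be independent standard gamma variables of shapes $\theta_i$. For each $s$, the probability $e^{-sx}\mu(dx)/L_\mu(s)$ is the law of $S(s)=d+\sum\gamma_i/(s+p_i)$. The random function $S$ is adapted to $\ell$, so
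$$\ell(v)=\E\,\ell\big(H(\tau,S(s),s)\big)\geq0 .$$

By the separation theorem in $\R^N$, the function $v$ can therefore be approximated at $s_1,\dots,s_N$ by functions $\chi-\lambda\varphi$, with $\chi\in\T_+$ and $\lambda\geq0$. For small $h$ we have $(1-h\lambda)\varphi+h\chi\in\T_+$. The corresponding $\nu\in\G$ satisfies $L_\nu=L_\mu-hL_\mu(\chi-\lambda\varphi)+O(h^2)$. This proves \eqref{step}.

For given $h$ and $\nu$, the condition \eqref{step} is open in $(\tau,\mu)$. By compactness, finitely many pairs $(h,\nu)$ suffice. Starting from $(0,\mu_0)$ and passing from $(\tau,\mu)$ to $(\tau+h,\nu)$, we thus cover $[0,1]$ in finitely many steps. We obtain a piecewise constant path $\mu^N$ in $\G$. For each fixed $j$, it satisfies \eqref{fwd} at $s_j$ up to an error which tends to $0$, uniformly in $\tau$, as $N\to\infty$.

Since $F(\cdot,\cdot,s_j)$ is bounded, Ascoli's theorem and a diagonal extraction give a subsequence along which $L_{\mu^N_\tau}(s_j)$ converges uniformly in $\tau$ to a Lipschitz function, for each $j$. So $\mu^N_\tau$ converges to a continuous path $\mu_\tau$ in $\G$. It satisfies \eqref{fwd} at every $s_j$ by dominated convergence, and at every $s$ by continuity.
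\end{proof}

The hypothesis will be checked by means of the following lemma.

\begin{lemma}\label{ibp}
Let $S$ be adapted to $\ell$, and let $\Psi\in\T_+$. Then
$$\ell(sS)=0,\qquad \ell\big(\Psi(S)\big)\geq0,\qquad \ell\big(sS\,\Psi(S)\big)\geq0 .$$
\end{lemma}

\begin{proof}
By \eqref{kk}, $\ell(s/(s+p_i))=0$. This gives the first assertion. By \eqref{TB}, and since $c\log(1+x/c)\to x$ as $c\to\infty$, we may suppose that $\Psi(x)=\log(1+x/c)$.

The function $r\mapsto S(-r)$ increases from $-\infty$ to a non-negative limit on each interval $]p_i,p_{i+1}[$, where $p_{m+1}=\infty$. It takes the value $-c$ at one point $z_i$ of this interval. Consequently
\begin{equation}\label{fact}
1+\frac{S(s)}c=\Big(1+\frac dc\Big)\prod_i\frac{s+z_i}{s+p_i}=\Big(1+\frac{S(0)}c\Big)\prod_i\frac{1+s/z_i}{1+s/p_i}.
\end{equation}
The second form gives $\ell(\Psi(S))=\Psi(S(0))\,\ell(1)+\sum K(z_i)\geq0$.

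Put $D(r)=rS(-r)$. For $r\neq p_1,\dots,p_m$ we have
$$\frac{sS(s)}{s+r}=S(-r)\frac{s}{s+r}-\sum_i\frac{\gamma_i}{p_i-r}\,\frac{s}{s+p_i},$$
and the value of $\ell$ on this function is $-D(r)K'(r)$. The first form of \eqref{fact} gives $\Psi(S)=\Psi(d)+\sum_i\int_{p_i}^{z_i}(s+r)^{-1}dr$. At $p_i$ the function $D$ has a simple pole and $K$ has a zero of order at least two. Therefore
$$\ell\big(sS\,\Psi(S)\big)=-\sum_i\int_{p_i}^{z_i}DK'\,dr=\sum_i\Big(cz_iK(z_i)+\int_{p_i}^{z_i}D'K\,dr\Big).$$
This is non-negative, because $D'(r)=d+\sum\gamma_ip_i(p_i-r)^{-2}\geq0$.
\end{proof}

\section{The main result}

We denote by $\Gamma_n$ a standard gamma variable of shape $n$.

\begin{theorem}\label{main}
Let $w$ be a positive continuous function on $]0,\infty[$. The following are equivalent.
\begin{enumerate}
\item $Xw(X)^\tau$ is GGC for every positive GGC variable $X$ and every $\tau>0$.
\item This holds for $X=c+\Gamma_n/p$ and $\tau=1/n$, for all $c\geq0$, $p>0$ and integers $n\geq1$.
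\item $1/w$ is a non-increasing HCM function, that is, $\log w\in\T$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $X$ be GGC, let $q\geq1$, and let $L$ be the Laplace transform of a GGC law. Then $X^q/L(X)$ is GGC. In particular, so is
$$X^q\,e^{aX^\alpha}\prod_{i=1}^m(X+c_i)^{\theta_i},\qquad a,c_i,\theta_i\geq0,\quad 0<\alpha\leq1 .$$
\end{corollary}

The implication $(1)\Rightarrow(2)$ is trivial. We need one lemma for each of the other two.

\subsection{Sufficiency}

\begin{lemma}\label{conf}
Let $\varphi$ be of the form \eqref{elem}, let $\tau\geq0$, and let $g_\tau$ be the inverse of the diffeomorphism $x\mapsto xe^{\tau\varphi(x)}$ of $[0,\infty[$. Then $\Psi_\tau=\varphi\circ g_\tau$ belongs to $A+\T_+$.
\end{lemma}

\begin{proof}
We may suppose that $\tau>0$ and that $\varphi$ is not constant. On the upper half plane ${\bf H}$, the function $\Lambda(z)=\log z+\tau\varphi(z)$ satisfies $\Im\Lambda'<0$. It is injective, since ${\bf H}$ is convex. When $z$ tends to a real point or to infinity, either $|\Lambda|\to\infty$, or $\Im\Lambda$ has a limit in $\{0\}\cup[\pi,\infty[$. So the strip $0<\Im\zeta<\pi$ does not meet the boundary of $\Lambda({\bf H})$. It contains the images of the points just above the positive axis, hence it lies in $\Lambda({\bf H})$. Thus $g_\tau=\Lambda^{-1}\circ\log$ extends to a holomorphic map of ${\bf H}$ into itself.

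The function $Q(x)=x\varphi'(x)$ also maps ${\bf H}$ into itself, and so does
$$y\Psi_\tau'(y)=\frac{Q(g_\tau(y))}{1+\tau Q(g_\tau(y))}.$$
A function with this property which is positive on $]0,\infty[$ is $y$ times a Stieltjes function \cite[Theorem 6.2]{SSV}. Finally $\Psi_\tau(0)=A$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
By weak closure, it is enough to show that $Xe^{\varphi(X)}$ is GGC for $\varphi$ of the form \eqref{elem}. The maps $xe^{\tau\varphi(x)}$ have velocity field $b_\tau(y)=y\Psi_\tau(y)$, which is $O(y\log y)$ at infinity. By Lemmas \ref{conf} and \ref{ibp}, Proposition \ref{inv} applies to $H=sb_\tau(x)$. Taking for $\mu_0$ the law of $X$, we get a path in $\G$ such that
$$\int f\,d\mu_\tau=\int f\,d\mu_0+\int_0^\tau\!\!\int b_rf'\,d\mu_r\,dr$$
for $f(y)=e^{-sy}$. This extends to every smooth $f$ with compact support in $[0,\infty[$, by approximating $e^yf'(y)$ uniformly by polynomials in $e^{-y}$.

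For such an $f$, the function $f\circ g_\tau$ is smooth in $(\tau,y)$ and has compact support. By the continuity of the path,
$$\frac{d}{d\tau}\int f\circ g_\tau\,d\mu_\tau=\int(\partial_\tau+b_\tau\partial_y)(f\circ g_\tau)\,d\mu_\tau=0 .$$
Hence $\mu_1$ is the law of $Xe^{\varphi(X)}$, and it belongs to $\G$.
\end{proof}

\subsection{Necessity}

Fix $t>0$. From now on the variables $s>0$ and $u\in]0,1/t[$ are linked by
$$u=\frac1{s+t}.$$
Put $D_t\psi(u)=u^3(1-tu)\psi'(u)$. Let $\Ct$ be the cone of continuous functions $\psi$ on $]0,1/t[$ such that the distribution $D_t\psi$ belongs to $\K(]0,1/t[)$. Its elements are real analytic. By Lemma \ref{cone}, it contains every continuous function which is a locally bounded pointwise limit of its elements.

The operator $D_t$ sends $1$, $s$ and $\log(1+s/t)$ to polynomials of degree at most $3$. So these three functions {\it and their opposites} belong to $\Ct$. For $p>0$ with $q=p-t\neq0$, we have
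$$D_t\log(1+s/p)=-\frac{u^2(1-tu)}{1+qu}.$$
The fifth derivative of this function is $120\,p\,q^{-4}(u+1/q)^{-6}$, and $-1/q\notin[0,1/t]$. Hence $\Ct$ contains $\varphi(s)$ for every $\varphi\in\T$.

For $c>0$, our test variables are
$$Y_n=c+\frac{\Gamma_n}{nt},\qquad Z_n=c+\frac{u\,\Gamma_n}{n}.$$
They satisfy $Z_n\to c+u$ in probability, and
\begin{equation}\label{tilt}
\E\big[f(Y_n)e^{-nsY_n}\big]=e^{-ncs}(1+s/t)^{-n}\,\E f(Z_n).
\end{equation}
It follows that, if $\nu$ is a positive multiple of a GGC law,
\begin{equation}\label{probe}
-\log\frac{L_\nu(ns)}{\E e^{-nsY_n}}\in\Ct .
\end{equation}

The next lemma will be used with $j=0$ for multipliers, $j=1$ for drifts and $j=2$ for diffusion coefficients.

\begin{lemma}\label{struct}
Let $j\in\{0,1,2\}$ and let $f$ be continuous on $]0,\infty[$. Suppose that $\psi(u)=-(-s)^jf(c+u)$ belongs to $\Ct$ for all $c,t>0$. Then
\begin{equation}\label{second}
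f''(x)=2\beta+\int_{[0,\infty[}\frac{m(dr)}{(x+r)^2}
\end{equation}
for some $\beta\geq0$ and some positive measure $m$. If $j=1$, then $f(x)=b_0+x\varphi(x)$ with $b_0\in\R$ and $\varphi\in\T$. If $j=2$, then $f$ is a polynomial of degree at most $2$.
\end{lemma}

\begin{proof}
Since $c$ is arbitrary, $f$ is real analytic on $]0,\infty[$. In the variable $x=c+u$, the function $D_t\psi$ is
\begin{equation}\label{W}
W_{c,t}(x)=u^{2-j}(tu-1)^j\big[u(tu-1)f'(x)+jf(x)\big].
\end{equation}
It is analytic for $x>0$, so it belongs to $\K(]0,\infty[)$ by Lemma \ref{cone}. Let $\kappa$ be its constant in \eqref{K}. Extend $\psi$ to $u>1/t$ by the same formula, with $s=1/u-t$. From $W_{c,t}/u^5\to\kappa/120$ we get $\psi'(u)/u\to-\kappa/(120t)$, and then
\begin{equation}\label{growth}
\beta:=\lim_{x\to\infty}\frac{f(x)}{x^2}=\frac{\kappa}{240\,t^{j+1}} .
\end{equation}
In particular $\beta\geq0$.

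As $c\to\infty$, the function $W_{c,t}/(t^{j+1}c^4)$ tends to $f'$ locally uniformly. So $f'\in\K(]0,\infty[)$, and we can write
$$f^{(6)}(x)=\kappa'+120\int_{[0,\infty[}(x+r)^{-6}m(dr)\geq0 .$$
If $k\geq3$ and $f^{(k)}$ is monotone, then by \eqref{growth} it tends to $0$ at infinity. It then has a constant sign, so $f^{(k-1)}$ is monotone. Applying this for $k=5,4,3$, we find that $\kappa'=0$ and $f''\to2\beta$. Four integrations from infinity give \eqref{second}.

Now let $j\in\{1,2\}$ and $M(r)=m([0,r])$. The convergence of \eqref{second} means that $\int M(r)(1+r)^{-3}dr<\infty$. Letting $c,t\to0$ in \eqref{W}, we see that $W_0=(-1)^jx^{2-j}(jf-xf')$ belongs to $\K(]0,\infty[)$. On the other hand,
$$W_0^{(5)}(x)=120\int\frac{r^{2-j}}{(x+r)^6}\big(r\,m(dr)-jM(r)\,dr\big).$$
Indeed, polynomials $f$ of degree at most $2$ contribute nothing, and the formula is checked directly for $f=-\log(x+p)$, that is, for $m=\delta_p$. By uniqueness, $r\,m(dr)\geq jM(r)dr$ on $]0,\infty[$. In other words, $M(r)/r^j$ is non-decreasing.

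For $j=2$, the integrability of $M(r)(1+r)^{-3}$ forces $M=0$.

For $j=1$, write $M(r)/r=U([0,r])$ for $r>0$. Then $U$ is a positive measure which integrates $(1+r)^{-1}$. Choose $\varphi\in\T$ with $\varphi'(x)=\beta+\int(x+r)^{-1}U(dr)$. We have
$$(x\varphi)''=2\beta+\int\frac{x+2r}{(x+r)^2}U(dr)=2\beta+\int_0^\infty\frac{2M(r)}{(x+r)^3}dr=f''(x).$$
It remains to adjust the additive constant in $\varphi$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Let $h_n(x)=xw(x)^{1/n}$ and $b(x)=x\log w(x)$. Then $n(h_n(x)-x)\to b(x)$ uniformly on $[c,R]$, for $0<c<R$. If $R>c+1/t$, then \eqref{tilt} gives
$$\frac{\E\big[e^{-nsh_n(Y_n)};\,Y_n\leq R\big]}{\E e^{-nsY_n}}\longrightarrow e^{-sb(c+u)},$$
locally uniformly in $u$. The corresponding quotient for $\{Y_n>R\}$ is at most
$$\frac{\P(Y_n>R)}{\E e^{-nsY_n}}\leq\Big(2e^{-t(R-c)/2}e^{cs}(1+s/t)\Big)^n .$$
On a given bounded set of values of $s$, this tends to $0$ if $R$ is large. By \eqref{probe} we get $sb(c+u)\in\Ct$. Lemma \ref{struct} gives
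$$\log w(x)=b_0/x+\varphi(x),\qquad\varphi\in\T .$$
We show that $b_0=0$.

Suppose that $b_0<0$. Then $h_1(x)\leq Ce^{b_0/x}$ on $]0,1]$. For large $s$,
$$\E e^{-sh_1(\Gamma_1)}\geq e^{-1}\P\big(h_1(\Gamma_1)\leq1/s\big)\geq C'/\log s,\qquad C'>0 .$$
But by \eqref{TB}, the Laplace transform of a non-zero GGC variable is $O(s^{-\varepsilon})$ for some $\varepsilon>0$.

Suppose that $b_0>0$. Then $h_1$ is analytic and tends to infinity at $0$ and at $\infty$. Take a regular value $y>\min h_1$, and let $c$ be the smallest of its finitely many preimages. Near $y$, the other preimages contribute a continuous function to the density of $h_1(c+\Gamma_1)$, while $c$ contributes only on the left of $y$. So this density has a jump inside its support, which is impossible for a GGC law.
\end{proof}

{\bf Remark.} The shifted powers $(x+c)^q-c^q$ give, up to affine terms, the vector fields $(x+c)\log(x+c)$, for which $M(r)=(r-c)^+$. Their positive combinations have a convex $M$. The exact condition is only that $M(r)/r$ be non-decreasing. It allows the fields $x\log(x+c)$, for which $M(r)=r1_{r\geq c}$.

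\section{Diffusions which preserve the GGC property}

Let $b$ and $\sigma$ be continuous on $[0,\infty[$, with at most polynomial growth. We assume that, for every initial law on $[0,\infty[$, the equation
$$dX_\tau=b(X_\tau)\,d\tau+\sigma(X_\tau)\,dB_\tau$$
has a weak solution which stays in $[0,\infty[$ for all time and is unique in law. The case $\sigma=0$ is allowed.

\begin{theorem}\label{diff}
The variable $X_\tau$ is GGC for every $\tau>0$ and every GGC initial law if and only if
$$\sigma(x)=\lambda x,\qquad b(x)=b_0+x\varphi(x),$$
with $\lambda\in\R$, $b_0\geq0$ and $\varphi\in\T$.
\end{theorem}

\begin{proof}[Proof of the sufficiency]
Let $N_\tau=\exp(\lambda B_\tau-\lambda^2\tau/2)$. By It\^o's formula, $y_\tau=X_\tau/N_\tau$ solves pathwise the equation $y'=b(N_\tau y)/N_\tau$. Since $b'=\varphi+x\varphi'$ is bounded above on bounded sets, this equation has only one non-negative solution with a given initial value.

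Put $k_n(x)=b_0/n+xe^{\varphi(x)/n}$, and define
$$X^n_0=X_0,\qquad X^n_{i+1}=k_n(X^n_i)\,N_{(i+1)/n}/N_{i/n}.$$
Each $X^n_i$ is GGC, by Theorem \ref{main} and because multiplication by an independent lognormal variable preserves the class. Moreover $n(k_n(x)-x)\to b(x)$ uniformly on compact subsets of $[0,\infty[$. So $X^n_i/N_{i/n}$ is a consistent Euler scheme for the above equation. By Ascoli's theorem and uniqueness, it converges to $y$ on bounded time intervals. Thus $X^n_{\lfloor n\tau\rfloor}\to X_\tau$ almost surely, and $X_\tau$ is GGC.
\end{proof}

\begin{proof}[Proof of the necessity]
Put $a=\sigma^2/2$. The function $(s^2a(x)-sb(x))e^{-sx}$ is bounded in $x$, locally uniformly in $s>0$. For any initial law, It\^o's formula gives
\begin{equation}\label{gen}
\frac{\E e^{-sX_\tau}-\E e^{-sX_0}}{\tau}\longrightarrow\E\big[(s^2a(X_0)-sb(X_0))e^{-sX_0}\big]\qquad(\tau\to0),
\end{equation}
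and the convergence is locally bounded in $s$. Take $X_0=Y_n$, and put $a_n(u)=\E a(Z_n)$ and $b_n(u)=\E b(Z_n)$. These functions are defined for all $u>0$ and do not depend on $t$. They converge locally uniformly to $a(c+u)$ and $b(c+u)$. Apply \eqref{probe} to the law of $X_\tau$, divide by $n\tau$ and let $\tau\to0$. By \eqref{tilt} we get
\begin{equation}\label{both}
s\,b_n(u)-ns^2a_n(u)\in\Ct .
\end{equation}

{\it The coefficient $a$ is quadratic.} Divide \eqref{both} by $n$ and let $n\to\infty$. Lemma \ref{struct} with $j=2$ shows that $a$ is a polynomial of degree at most $2$. For $X_0=0$, \eqref{gen} gives $s^2a(0)-sb(0)\leq0$ for all $s>0$. So $a(0)=0$ and $b(0)\geq0$. Thus $a(x)=\alpha x^2+\eta x$ with $\alpha,\eta\geq0$.

{\it The drift.} Now $a_n$ is a polynomial of degree at most $2$, whose coefficient of $u^2$ is $\alpha_n=\alpha(1+1/n)$. By \eqref{W}, $D_t(-s^2a_n)$ is a polynomial with fifth derivative $240\,t^3\alpha_n$. Since \eqref{both} holds for every $t$, the function $b_n$ is analytic on $]0,\infty[$. By Lemma \ref{cone}, $D_t(sb_n)$ has a representation \eqref{K} on $]0,\infty[$, with a positive measure and a real constant $\kappa_t\geq-240\,nt^3\alpha_n$.

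The computation \eqref{growth} does not use the sign of this constant. It gives
$$\lim_{u\to\infty}\frac{b_n(u)}{u^2}=\frac{\kappa_t}{240\,t^2}\geq-nt\alpha_n .$$
The left side does not depend on $t$. Letting $t\to0$, we see that it is non-negative, so $\kappa_t\geq0$ for every $t$. Hence $sb_n\in\Ct$, and in the limit $sb(c+u)\in\Ct$. Lemma \ref{struct} gives $b=b_0+x\varphi$, where $b_0=b(0)\geq0$.

{\it The constant $\eta$ vanishes.} Suppose that $\eta>0$, and start from $X_0=\varepsilon$. For $z>0$ and $0\leq r\leq\varepsilon$ put
$$q(r)=\frac{z}{\varepsilon+\eta z(\varepsilon-r)},\qquad f(r,x)=\exp\Big(-q(r)x-b_0\int_r^\varepsilon q\Big).$$
Since $q'=\eta q^2$,
$$(\partial_r+a\partial_x^2+b\partial_x)f=\big(\alpha q^2x^2-q\,(b(x)-b_0)\big)f .$$
As $q$ is of exact order $1/\varepsilon$, this is $o(1/\varepsilon)$ uniformly in $(r,x)$. By It\^o's formula,
$$\E e^{-zX_\varepsilon/\varepsilon}=f(0,\varepsilon)+o(1)\longrightarrow(1+\eta z)^{-b_0/\eta}\exp\Big(-\frac{z}{1+\eta z}\Big).$$
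The limit must be of the form $e^{-\chi}$ with $\chi\in\T$. But $\chi'$ has a double pole, so it is not a Stieltjes function.
\end{proof}

\section{Some further converse theorems}

We first consider the multiplication of a law by a function. The direct part of the next theorem goes back in substance to \cite[Chapter 6]{bond}, and the case of negative powers is used in \cite{Fou}.

\begin{theorem}
Let $w$ be positive, bounded and continuous on $[0,\infty[$. Then $w\mu$ is a multiple of a GGC law for every GGC law $\mu$ if and only if $w/w(0)$ is the Laplace transform of a GGC law.
\end{theorem}

\begin{proof}
Let $w=e^{-\varphi}$ with $\varphi\in\T_+$. By Lemma \ref{ibp}, Proposition \ref{inv} applies to $H=\varphi(x)$. As in the proof of Theorem \ref{main}, $\int fe^{\tau\varphi}d\mu_\tau$ is constant for every continuous $f$ with compact support. So $w\mu_0=\mu_1\in\G$.

Conversely, \eqref{tilt} and \eqref{probe} give $-\log\E w(Z_n)\in\Ct$, hence $-\log w(c+u)\in\Ct$. By Lemma \ref{struct}, $f=\log w$ satisfies \eqref{second}. Being convex and bounded above, $f$ is non-increasing. So $\beta=0$, and $-f'(x)=-f'(\infty)+\int(x+r)^{-1}m(dr)$ is a Stieltjes function.
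\end{proof}

Operations on two variables are much more rigid than maps of one variable.

\begin{theorem}\label{oper}
Let $F$ be of class $C^1$ on $[0,\infty[^2$, with $F(x,y)\geq F(x,0)=x$. Suppose that $v(x)=\partial_yF(x,0)$ is positive for $x>0$ and that $\int_1^\infty dx/v(x)=\infty$. If $F(X,Y)$ is GGC for all independent GGC variables $X$ and $Y$, then $v$ is affine.
\end{theorem}

\begin{proof}
Let $Y$ be GGC and independent of $Y_n$ and $Z_n$. By \eqref{tilt} and dominated convergence,
$$\frac{\E e^{-nsF(Y_n,Y/n)}}{\E e^{-nsY_n}}=\E e^{-ns(F(Z_n,Y/n)-Z_n)}\longrightarrow\E e^{-sv(c+u)Y},$$
locally uniformly in $u$. So $-\log\E e^{-sv(c+u)Y}\in\Ct$.

Taking $Y=1$, we get from Lemma \ref{struct} that $v=b_0+x\varphi$, with $\varphi\in\T$ and $b_0=v(0)\geq0$. Suppose that $\varphi$ is not constant. Then it tends to infinity, since $x\varphi'$ is non-decreasing. The function
$$P(x)=\frac{xv'(x)}{v(x)}=\frac{x\varphi(x)+x^2\varphi'(x)}{b_0+x\varphi(x)}$$
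is bounded on $]0,\infty[$. Indeed, concavity gives $x\varphi'(x)\leq2\varphi(x)$ as soon as $\varphi(x/2)\geq0$. This holds for large $x$, and for all $x$ if $b_0=0$. If $b_0>0$, then $P(0+)=0$.

Now take $Y=k\Gamma_1$. Then $\log(1+ksv(c+u))-\log k\in\Ct$, and letting $k\to\infty$ we get $\log(sv(c+u))\in\Ct$. The image of this function under $D_t$ is
$$u^3(1-tu)\frac{v'(c+u)}{v(c+u)}-u^2 .$$
We extend it to $x=c+u>0$ by Lemma \ref{cone} and let $c,t\to0$. This shows that $W=x^2P$ belongs to $\K(]0,\infty[)$.

Since $W^{(5)}\geq0$ and $W=O(x^2)$, the derivatives $W^{(4)}$ and $W^{(3)}$ tend monotonically to $0$ at infinity, and $W^{(3)}\geq0$. So the second divided difference of $W$ at the points $\varepsilon,2\varepsilon,x$ is non-decreasing in $x$. As $\varepsilon\to0$ it tends to $P(x)$. Hence $P$ is non-decreasing.

As $v(x)/x\to\infty$, the function $P$ exceeds $1$ at some point. Therefore $v(x)\geq x^{1+\delta}$ for some $\delta>0$ and all large $x$. This contradicts the divergence of $\int_1^\infty dx/v$.
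\end{proof}

\begin{corollary}
Let $g$ be a $C^1$ diffeomorphism of $[0,\infty[$, and put $x\oplus y=g^{-1}(g(x)+g(y))$. The GGC class is closed under $\oplus$, applied to independent variables, if and only if
$$x\oplus y=x+y+\gamma xy\qquad\text{for some }\gamma\geq0 .$$
\end{corollary}

\begin{proof}
Theorem \ref{oper} applies with $v=g'(0)/g'$. So $v(x)=1+\gamma x$, and $g$ is a multiple of $x$ or of $\log(1+\gamma x)$. Conversely, $1+\gamma(X\oplus Y)=(1+\gamma X)(1+\gamma Y)$, and for $\gamma>0$ we apply Bondesson's product theorem.
\end{proof}

\begin{corollary}
There exist independent GGC variables $X,Y\geq1$ such that $X^Y$ is not GGC.
\end{corollary}

\begin{proof}
Apply Theorem \ref{oper} to $F(x,y)=(1+x)^{1+y}-1$, for which $v(x)=(1+x)\log(1+x)$.
\end{proof}

Yet $X^Y$ is GGC when either variable is constant. For constant $Y$ this is Theorem \ref{main}. For constant $X$ it follows from the same theorem, since $X^Y$ is the limit of $(1+Y\log X/n)^n$.

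\end{document}
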